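\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title[Arrangements and the polarization problem]
{Arrangements and a quantum algorithm for the polarization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $n$ unit vectors in a real Euclidean space, there is a unit vector whose scalar products with them
have product at least $n^{-n/2}$ in absolute value. This was conjectured in 1998 and proved in 2026 by
averaging over exponentially many critical points. We show that such a vector can be found in quantum
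polynomial time, with no loss in the constant. The same holds, up to a factor $1+\eps$, for the weighted strong
polarization inequality.

The algorithm presents the critical points as the joint spectrum of commuting sparse symmetric matrices of norm
at most one. We also give a classical algorithm, which loses a factor $O(\log n)$ in the strong inequality with equal weights.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $v_1,\dots,v_n\in\R^d$ be unit vectors and $f_j(x)=\la v_j,x\ra$. Two theorems promise a point which is far
from all the hyperplanes $f_j=0$.

\noindent
$\bullet$\ The linear polarization inequality: there is $x\ne0$ with
\begin{equation}
\label{lin}
\prod_{j=1}^n|f_j(x)|\ \geq\ n^{-n/2}\,|x|^n .
\end{equation}
It was conjectured in \cite{BST} and proved by Mart\'inez and Ortega-Moreno in \cite{MO1}.

\noindent
$\bullet$\ The strong polarization inequality: there is $x\ne 0$ with
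\begin{equation}
\label{str}
|x|^2\sum_{j=1}^n\frac{a_j^2}{f_j(x)^2}\ \leq\ 1 .
\end{equation}
Here $a_1,\dots,a_n$ are given positive weights with sum $1$. The inequality is proved in \cite{MO1} for equal weights
and in \cite{GOP} for all weights.

Both inequalities are sharp for orthonormal vectors. For other proofs and extensions see \cite{OG, MO2, A1, A2}.

The proof in \cite{MO1} takes one critical point in every chamber of the arrangement of the hyperplanes $f_j=0$ and
computes a weighted average of the left hand side of \eqref{str} over these points. There may be $2^n$
chambers, and the average does not tell which of them is good. The {\it constructive polarization problem} is to find the
point $x$ in polynomial time. To our knowledge, no such algorithm, classical or quantum, was known. The general bounds
which preceded \cite{MO1} lose in \eqref{lin} a factor exponential in $n$, see, for example, \cite{RS, F}. So
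does the semidefinite rounding algorithm of \cite{YP}.

In this paper we solve the constructive problem for a quantum computer. A point satisfying \eqref{lin} exactly
is found in expected polynomial time, see Theorem \ref{thm lin}. A point satisfying \eqref{str} with $1+\eps$ on the
right is found in expected time polynomial in the length of the input and in $1/\eps$, see Theorem \ref{thm str}. Nothing is
assumed about the rank or the conditioning of the vectors. In both cases the answer is a rational vector, and it is
checked classically.

The main object is a symmetric $2^n\times2^n$ matrix $K(w)$, depending linearly on $w\in\R^d$. Its rows and columns are
labeled by subsets $S\subset\{1,\dots,n\}$, and its only nonzero entries are
\begin{equation}
\label{K intro}
K(w)_{S,\,S\cup l}=K(w)_{S\cup l,\,S}=\sqrt{a_l}\ \la w,u_{S,l}\ra,\qquad l\notin S,
\end{equation}
where $u_{S,l}$ is the Gram--Schmidt orthonormalization of $v_l$ against $(v_j)_{j\in S}$. For linearly
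independent vectors these matrices commute and their joint eigenvalues are the critical points. If they are measured
in the basis state $S=\emptyset$, then every critical point appears with the weight which it has in the average
mentioned above. The matrices are sparse and their norms stay bounded as the vectors become dependent, so the measurement is
efficient.

We do not know a classical polynomial time algorithm with the sharp constants, and we prove no classical lower bound. What we
obtain classically is \eqref{str} for equal weights with $144(1+\log n)$ on the right, see Theorem \ref{thm cl}.

\smallskip
Section \ref{sec arr} collects the objects attached to an arrangement (master function, canonical element, measure on the
critical set). The results of that section are essentially known, and we include short proofs. In Section \ref{sec op}, the
matrices \eqref{K intro} are diagonalized. In Section \ref{sec samp}, they are used to sample critical points.
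The two polarization problems are solved in Sections \ref{sec str} and \ref{sec lin}. Section \ref{sec cl} contains
the classical algorithm and can be read separately.

\section{Arrangements}
\label{sec arr}

\subsection{Weighted arrangement}

Denote $J=\{1,\dots,n\}$. In Sections \ref{sec arr} and \ref{sec op} the unit vectors $v_j\in\R^d$, $j\in J$, are
{\it linearly independent}. Hence the hyperplanes $f_j=0$ cut $\R^d$ into $2^n$ chambers. We fix positive weights $a_j$
with $\sum_{j\in J}a_j=1$.

For $S\subset J$, let $\pi_S$ be the orthogonal projection of $\R^d$ onto the subspace $\{x\ |\ f_j(x)=0,\ j\in S\}$.
Let $g_S$ be the Gram determinant of $(v_j)_{j\in S}$, with $g_\emptyset=1$. We write $S\cup l$ and $S-l$ for
$S\cup\{l\}$ and $S\setminus\{l\}$. For $l\notin S$ we have
\begin{equation}
\label{gram}
g_{S\cup l}=g_S\,|\pi_Sv_l|^2>0 .
\end{equation}

\subsection{Master function}

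The {\it master function} and its gradient are
\begin{equation}
\label{master}
\Phi(x)=\sum_{j\in J}a_j\log|f_j(x)|-\frac12|x|^2,
\qquad
\nabla\Phi(x)=\sum_{j\in J}\frac{a_j}{f_j(x)}\,v_j-x .
\end{equation}
Let $C$ be the set of critical points of $\Phi$.

\begin{lem}[cf. \cite{LLR}]
\label{lem crit}
Every chamber contains exactly one critical point. Every $p\in C$ is a unit vector.
\end{lem}

\begin{proof}
On a chamber, $\Phi$ is strictly concave and tends to $-\infty$ at the boundary and at infinity. This gives the
first statement. The second follows from $\la\nabla\Phi(x),x\ra=1-|x|^2$.
\end{proof}

\subsection{Canonical element}

Let $V$ be the Euclidean space of dimension $2^n$ with an orthonormal basis $F_S$, $S\subset J$. For a point $x$
outside the hyperplanes, put
\begin{equation}
\label{can}
h_S(x)=\sqrt{g_S}\ \prod_{j\in S}\frac{\sqrt{a_j}}{f_j(x)},
\qquad
E(x)=\sum_{S\subset J}h_S(x)\,F_S\ \in\ V .
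\end{equation}
We call $E$ the {\it canonical element}. Denote
\begin{equation}
H(x)=\det\Big(I+\sum_{j\in J}\frac{a_j}{f_j(x)^2}\,v_jv_j^T\Big).
\end{equation}
This is the Hessian of $-\Phi$. It is positive.

For master functions without the quadratic term, the canonical element, the orthogonality of its values at
critical points, and the Hessian formula for their norms are due to Varchenko, see \cite{V1, V2} and
\cite[Section 2]{V3}. The next theorem is the corresponding statement for \eqref{master}.

\begin{thm}
\label{thm basis}
The vectors $\psi_p=E(p)/\sqrt{H(p)}$, $p\in C$, form an orthonormal basis of $V$.
\end{thm}

\begin{proof}
Let $G$ be the Gram matrix of $(v_j)_{j\in J}$. For any numbers $c_j$ we have
\[
\det\Big(I+\sum_{j\in J}c_jv_jv_j^T\Big)=\det\big(I+\operatorname{diag}(c_j)\,G\big)=\sum_{S\subset J}g_S\prod_{j\in S}c_j .
\]
Hence
\begin{equation}
\la E(p),E(q)\ra=\det B(p,q),\qquad
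B(p,q)=I+\sum_{j\in J}\frac{a_j}{f_j(p)f_j(q)}\,v_jv_j^T .
\end{equation}
For $p=q$ the determinant equals $H(p)$. By \eqref{master},
\[
B(p,q)(p-q)=\nabla\Phi(q)-\nabla\Phi(p).
\]
So $B(p,q)$ is singular for distinct $p,q\in C$. Thus the vectors $\psi_p$ are orthonormal. There are $2^n$ of them by
Lemma \ref{lem crit}.
\end{proof}

\subsection{Measure on the critical set}

Put $\mu(p)=1/H(p)$ for $p\in C$. Since $h_\emptyset=1$, Theorem \ref{thm basis} gives
\begin{equation}
\label{vac}
F_\emptyset=\sum_{p\in C}\sqrt{\mu(p)}\ \psi_p .
\end{equation}
In particular, $\mu$ is a probability measure. We denote by $\EE_\mu$ the mean value with respect to it.

\begin{cor}
\label{cor mom}
For $j\in J$, we have
\begin{equation}
\label{mom}
\EE_\mu\,f_j^{-2}=\frac1{a_j},
\qquad
\EE_\mu\,f_j^{2}=\sum_{l\in J}a_l\,\la v_j,v_l\ra^2 .
\end{equation}
\end{cor}

\begin{proof}
The square matrix with entries $\sqrt{\mu(p)}\,h_S(p)$ is orthogonal by Theorem \ref{thm basis}. Hence
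$\EE_\mu\,h_Sh_T=\delta_{S,T}$. The first formula is the case $S=T=\{j\}$. By \eqref{master}, on the set $C$ we have
$f_j=\sum_l\sqrt{a_l}\,\la v_j,v_l\ra\,h_{\{l\}}$. This gives the second formula.
\end{proof}

By \eqref{mom}, the mean value of the left hand side of \eqref{str} is $1$. This is the averaging argument of
\cite{MO1, GOP}. The second moments of the functions $1/f_j$ are computed in \cite{OG, MO2, A1}. On interpolation at the critical
points by products of these functions see \cite{MO2}.

\section{Commuting operators}
\label{sec op}

\subsection{Operators $K(w):V\to V$}

For $S\subset J$ and $l\notin S$, denote
\begin{equation}
u_{S,l}=\frac{\pi_Sv_l}{|\pi_Sv_l|}.
\end{equation}
For $w\in\R^d$, let $K(w)$ be the symmetric operator on $V$ with the matrix \eqref{K intro}. Thus
\begin{equation}
\label{K}
K(w)F_S=\sum_{l\notin S}\sqrt{a_l}\,\la w,u_{S,l}\ra\,F_{S\cup l}
+\sum_{l\in S}\sqrt{a_l}\,\la w,u_{S-l,l}\ra\,F_{S-l}.
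\end{equation}
The matrix has at most $n$ nonzero entries in a row. All entries are at most $|w|$ in absolute value.

\subsection{Eigenvectors}

\begin{thm}
\label{thm eig}
For every $w\in\R^d$ and every $x$ outside the hyperplanes, we have
\begin{equation}
\label{offshell}
K(w)E(x)=\la w,x\ra\,E(x)+\sum_{S\subset J}\la\pi_Sw,\nabla\Phi(x)\ra\,h_S(x)\,F_S .
\end{equation}
\end{thm}

\begin{proof}
The coefficient of $F_S$ on the left is $\la w,\,y_++y_-\ra$, where
\[
y_+=\sum_{l\notin S}\sqrt{a_l}\,h_{S\cup l}(x)\,u_{S,l},
\qquad
y_-=\sum_{l\in S}\sqrt{a_l}\,h_{S-l}(x)\,u_{S-l,l}.
\]
By \eqref{gram} and \eqref{can},
\begin{equation}
\label{step}
h_{S\cup l}=h_S\,\frac{\sqrt{a_l}\,|\pi_Sv_l|}{f_l},\qquad l\notin S .
\end{equation}
Since $\pi_Sv_l=0$ for $l\in S$, we obtain
\[
y_+=h_S(x)\ \pi_S\sum_{l\in J}\frac{a_l}{f_l(x)}\,v_l=h_S(x)\,\big(\pi_Sx+\pi_S\nabla\Phi(x)\big).
\]
Formula \eqref{step} with $S-l$ in place of $S$ gives
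\[
y_-=h_S(x)\sum_{l\in S}f_l(x)\,v_l^*,
\qquad
v_l^*=\frac{\pi_{S-l}v_l}{|\pi_{S-l}v_l|^2}.
\]
The vector $v_l^*$ lies in the span of $(v_j)_{j\in S}$, and $\la v_l^*,v_j\ra=\delta_{l,j}$ for $j\in S$. Hence
$\sum_{l\in S}f_l(x)v_l^*$ is the orthogonal projection of $x$ onto that span, that is, $x-\pi_Sx$. Therefore
$y_++y_-=h_S(x)\,(x+\pi_S\nabla\Phi(x))$, which is \eqref{offshell}.
\end{proof}

\begin{cor}
\label{cor eig}
We have $K(w)\psi_p=\la w,p\ra\,\psi_p$ for all $p\in C$. The operators $K(w)$, $w\in\R^d$, commute and
$\|K(w)\|\leq|w|$.
\end{cor}

\begin{proof}
At a critical point the sum in \eqref{offshell} vanishes. The rest follows from Theorem \ref{thm basis} and Lemma
\ref{lem crit}.
\end{proof}

Thus $V$ is identified with the space of functions on $C$, and $K(w)$ is the multiplication by the function
$\la w,\cdot\,\ra$. The technique of writing multiplication on a critical set as an explicit symmetric matrix is that of
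\cite{V2, V3}, where it is applied to the functions $a_j/f_j$. Those functions are not uniformly bounded on $C$ when the
arrangement degenerates. Linear functions are, and the running time of our algorithm depends on this. In one
variable, reading the nodes and weights of a quadrature from the eigenvectors of a sparse matrix is the method of \cite{GW}.

\subsection{Two lines on plane}

Let $v_1=(c,s)$, $v_2=(c,-s)$, where $c,s>0$ and $c^2+s^2=1$. Let $a_1=a_2=1/2$. The critical points are $(\pm1,0)$, each
of measure $c^2/2$, and $(0,\pm1)$, each of measure $s^2/2$. In the basis $F_\emptyset,F_{\{1\}},F_{\{2\}},F_{\{1,2\}}$ the
operators $K((1,0))$ and $K((0,1))$ are
\[
\frac1{\sqrt2}\begin{pmatrix}0&c&c&0\\ c&0&0&s\\ c&0&0&s\\ 0&s&s&0\end{pmatrix},
\qquad
\frac1{\sqrt2}\begin{pmatrix}0&s&-s&0\\ s&0&0&-c\\ -s&0&0&c\\ 0&-c&c&0\end{pmatrix}.
\]
Their product is zero and the sum of their squares is the identity, in agreement with Corollary \ref{cor eig}.

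\section{Sampling of critical points}
\label{sec samp}

\subsection{Model of computation}

The input consists of unit vectors $v_j\in\Q^d$ and positive rational weights $a_j$ with sum $1$, written in binary.
Its length is denoted by $L$, so $n,d\leq L$. The accuracy parameters $\eps,\delta,\eta$ are reciprocals of integers greater
than $1$. A quantum algorithm is a classical algorithm which may construct and run quantum circuits over a fixed
universal set of gates, see \cite{NC}. We identify $V\otimes\mathbb C$ with the state space of $n$ qubits, the vectors $F_S$
being the computational basis.

\subsection{Two subroutines}

We use two standard results: simulation of sparse Hamiltonians and phase estimation.

\begin{thm}[\cite{AT, BACS}]
\label{thm sim}
Let $K$ be a Hermitian $2^m\times2^m$ matrix with at most $m$ nonzero entries in a row, all of them finite binary fractions of absolute value at most
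$1$. Let a classical circuit of size $R$ be given, which takes the index of a row and returns the positions and values of the nonzero
entries of that row. Then for any integer $t\geq1$ and any $\eta$ one can construct, in time polynomial in $m,R,t,1/\eta$, a quantum
circuit which implements $e^{\sqrt{-1}\,tK}$ with error at most $\eta$ in the operator norm.
\end{thm}

\begin{thm}[{\cite{K}, \cite[Section 5.2]{NC}}]
\label{thm pe}
Let $U$ be a unitary operator on a register of qubits. For any $\eta$ there is a circuit, acting on that register and an auxiliary one, with
the following properties.
\begin{enumerate}
\item[(i)] It consists of $O(\log(1/\eta))$ controlled powers $U^t$ with $t=O(\eta^{-2})$, and of explicit one- and
two-qubit gates whose number is polynomial in $\log(1/\eta)$.
\item[(ii)] If $U\psi=e^{\sqrt{-1}\,\theta}\psi$ and $|\theta|\leq1$, then it sends $|0\ra\otimes\psi$ to
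$\chi_\theta\otimes\psi$ for some state $\chi_\theta$. A measurement of $\chi_\theta$ yields a rational number which differs from $\theta$ by at
most $\eta$, with probability at least $1-\eta$.
\end{enumerate}
\end{thm}

The use of phase estimation to sample eigenvalues of a Hamiltonian goes back to \cite{AL}.

\subsection{Independent vectors}

\begin{thm}
\label{thm samp}
There is a quantum algorithm which, given linearly independent unit vectors, weights, and $\delta$, runs in time
polynomial in $L$ and $1/\delta$ and returns a vector $y\in\Q^d$ with the following property. For every subset
$\Omega\subset C$,
\begin{equation}
\label{samp}
\operatorname{Prob}\big(\,|y-p|\leq\delta\ \text{ for some }p\in\Omega\,\big)\ \geq\ \mu(\Omega)-\delta .
\end{equation}
\end{thm}

\begin{proof}
Let $w_1,\dots,w_d$ be the standard basis of $\R^d$. Put $K_i=K(w_i)$, $U_i=e^{\sqrt{-1}\,K_i}$, and $\eta=\delta/(2d)$.
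Prepare the state $F_\emptyset$. Apply the circuits of Theorem \ref{thm pe} for $U_1,\dots,U_d$, each with its own auxiliary
register. Measure these registers and return the vector $y$ of the results.

Assume first that all the gates are exact. By Corollary \ref{cor eig}, we have $U_i\psi_p=e^{\sqrt{-1}\,p_i}\psi_p$, where
$p_i\in[-1,1]$ is the $i$-th coordinate of $p$. By \eqref{vac}, the state before the measurement is
\[
\sum_{p\in C}\sqrt{\mu(p)}\ \chi_{p_1}\otimes\dots\otimes\chi_{p_d}\otimes\psi_p .
\]
The vectors $\psi_p$ are orthonormal. Hence $y$ has the same distribution as if we chose $p$ according to $\mu$ and then
measured $\chi_{p_1},\dots,\chi_{p_d}$. For a fixed $p$, we have $|y_i-p_i|\leq\eta$ for all $i$ with probability at least
$1-\delta/2$. This gives \eqref{samp} with $\mu(\Omega)-\delta/2$ on the right.

It remains to implement the controlled powers. Given $S$ and $l$, the rational vector $\pi_Sv_l$ is found by Gaussian
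elimination in time polynomial in $L$. So every entry of $K_i$ is, up to a known sign, the square root of a known rational
number. Its first $b$ binary digits are computed in time polynomial in $L$ and $b$. Let $K_i'$ be the symmetric matrix
obtained from $K_i$ by truncating the entries to $b$ digits. Then $\|K_i-K_i'\|\leq n2^{-b}$ and
\[
\big\|U_i^t-e^{\sqrt{-1}\,tK_i'}\big\|\leq tn2^{-b}.
\]
The controlled operator $e^{\sqrt{-1}\,tK'_i}$ is the exponential of $\sqrt{-1}\,t\,(0\oplus K_i')$ on $n+1$ qubits, and Theorem
\ref{thm sim} applies to it. Thus every controlled power is implemented with any error $\eta'$ in time polynomial in
$L,1/\delta,1/\eta'$. The same is true for the other gates by the Solovay--Kitaev theorem \cite{NC}.

Errors in the operator norm add up. We take $1/\eta'$ to be $4/\delta$ times the total number of gates and controlled powers. Then the
final state changes by at most $\delta/4$, and the probability of any event changes by at most $\delta/2$.
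\end{proof}

\subsection{Arbitrary vectors}
\label{sec lift}

From now on the unit vectors $v_j$ may be linearly dependent. Given $\delta$, put
\[
s=\frac{4\delta}{4+\delta^2},\qquad c=\frac{4-\delta^2}{4+\delta^2},\qquad
\tilde v_j=(c\,v_j,\ s\,e_j)\ \in\ \R^d\oplus\R^n,
\]
where $e_1,\dots,e_n$ is the standard basis of $\R^n$. The vectors $\tilde v_j$ are rational, linearly independent, and of length
one. Let $\tilde f_j$, $\tilde C$, $\tilde\mu$ be the objects of Section \ref{sec arr} for these vectors and given weights.

By {\it drawing a point with accuracy} $\delta$ we mean the following: run the algorithm of Theorem \ref{thm samp} for
the vectors $\tilde v_j$ and return the projection $x\in\Q^d$ of its output. This takes time polynomial in $L$ and $1/\delta$.

\begin{lem}
\label{lem draw}
Let $\Omega\subset\tilde C$ and let $x$ be drawn with accuracy $\delta$. With probability at least $\tilde\mu(\Omega)-\delta$
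there is $p\in\Omega$ such that
\begin{equation}
\label{close}
|x|\leq1+\delta,\qquad |f_j(x)-\tilde f_j(p)|\leq3\delta\quad\text{for all }j\in J .
\end{equation}
\end{lem}

\begin{proof}
Let $y$ be the output and $|y-p|\leq\delta$. Since $|p|=1$, we have $|x|\leq|y|\leq1+\delta$. Next,
$f_j(x)=\la(v_j,0),y\ra$ and $|(v_j,0)-\tilde v_j|\leq(1-c)+s\leq2\delta$. Hence
$|f_j(x)-\tilde f_j(p)|\leq\delta+2\delta$. Now apply Theorem \ref{thm samp}.
\end{proof}

\section{Strong polarization}
\label{sec str}

\begin{thm}
\label{thm str}
There is a quantum algorithm which, given unit vectors $v_j\in\Q^d$, weights $a_j$, and $\eps$, returns a nonzero
$x\in\Q^d$ such that
\begin{equation}
\label{str eps}
|x|^2\sum_{j\in J}\frac{a_j^2}{f_j(x)^2}\ \leq\ 1+\eps .
\end{equation}
The answer is always correct. The expected running time is polynomial in $L$ and $1/\eps$.
\end{thm}

\begin{proof}
Put
\[
\gamma=\frac\eps{20},\qquad \delta=\frac{\gamma^2}{9n},\qquad b_j=\frac{a_j+\gamma/n}{1+\gamma}.
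\]
The numbers $b_j$ have sum $1$, and $a_j\leq(1+\gamma)b_j$. The algorithm draws points with the weights $b_j$ and accuracy $\delta$
until one of them satisfies \eqref{str eps}. That inequality is checked in rational arithmetic. We show that a draw succeeds with
probability at least $\gamma/4$.

Consider the function $Q=\sum_jb_j^2/\tilde f_j^2$ on $\tilde C$ and the set $\Omega=\{Q\leq1+\gamma\}$. By Corollary
\ref{cor mom}, we have $\EE_{\tilde\mu}Q=1$. Markov's inequality gives $\tilde\mu(\Omega)\geq\gamma/(1+\gamma)\geq\gamma/2$. For
$p\in\Omega$ and $j\in J$, we have
\[
|\tilde f_j(p)|\geq\frac{b_j}{\sqrt{1+\gamma}}\geq\frac\gamma{3n}=\frac{3\delta}\gamma .
\]
By Lemma \ref{lem draw}, with probability at least $\gamma/2-\delta\geq\gamma/4$ there is $p\in\Omega$ satisfying \eqref{close}.
Then $|f_j(x)|\geq(1-\gamma)|\tilde f_j(p)|$ and $|x|\leq1+\gamma$. Hence
\[
|x|^2\sum_{j\in J}\frac{a_j^2}{f_j(x)^2}\ \leq\ \frac{(1+\gamma)^4}{(1-\gamma)^2}\,Q(p)\ \leq\ \frac{(1+\gamma)^5}{(1-\gamma)^2}.
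\]
The last expression is a convex function of $\gamma\in[0,1/20]$, equal to $1$ at $0$ and less than $2$ at $1/20$. So it is at
most $1+20\gamma=1+\eps$.
\end{proof}

\section{Linear polarization}
\label{sec lin}

Theorem \ref{thm str} and the inequality between the arithmetic and geometric means give \eqref{lin} up to a factor close to $1$. In this
section we remove that factor.

\begin{thm}
\label{thm lin}
There is a quantum algorithm which, given unit vectors $v_1,\dots,v_n\in\Q^d$, returns a nonzero $x\in\Q^d$ such that
\[
\prod_{j\in J}|f_j(x)|\ \geq\ n^{-n/2}\,|x|^n .
\]
The answer is always correct. The expected running time is polynomial in $L$.
\end{thm}

For $n=1$ take $x=v_1$. Let $n\geq2$. Denote $\kappa=\max_{j\ne l}|\la v_j,v_l\ra|$ and number the vectors so that
$\kappa=|\la v_1,v_2\ra|$. The theorem follows from Lemmas \ref{lem small} and \ref{lem large}.

\subsection{If the vectors are almost orthogonal}

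Here a signed sum of the vectors is enough. Signed sums were used for this problem in \cite{PR}.

\begin{lem}
\label{lem small}
If $\kappa\leq n^{-3}$, then a nonzero $x\in\Q^d$ satisfying \eqref{lin} can be found by a deterministic classical algorithm in
polynomial time.
\end{lem}

\begin{proof}
Put $\sigma_1=1$. For $l=2,\dots,n$, choose $\sigma_l=\pm1$ so that $\sigma_l\sum_{j<l}\sigma_j\la v_j,v_l\ra\geq0$. For $l=2$ this
number equals $\kappa$. Put
\[
x=\sum_{j\in J}\sigma_jv_j,\qquad z_j=\sum_{l\ne j}\sigma_j\sigma_l\la v_j,v_l\ra,\qquad z=\sum_{j\in J}z_j .
\]
Then $z\geq2\kappa$, $|x|^2=n+z$, and $\sigma_jf_j(x)=1+z_j$. We have $|z_j|\leq n\kappa\leq1/4$, so
$\log(1+z_j)\geq z_j-z_j^2$. We also have $\sum_jz_j^2\leq n^3\kappa^2\leq\kappa\leq z/2$. Therefore
\[
\sum_{j\in J}\log|f_j(x)|\ \geq\ \frac z2\ \geq\ \frac n2\log\Big(1+\frac zn\Big)=\frac n2\log\frac{|x|^2}n .
\qedhere
\]
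\end{proof}

\subsection{If the vectors are not almost orthogonal}

Here the second formula in \eqref{mom} shows that \eqref{lin} holds on average with room to spare. That room absorbs the errors of the
sampling.

\begin{lem}
\label{lem log}
For $0<r\leq n$, we have
\begin{equation}
\log r\ \geq\ 1-\frac1r+\frac1{2n}\Big(r+\frac1r-2\Big).
\end{equation}
\end{lem}

\begin{proof}
The difference of the two sides vanishes at $r=1$. Its derivative equals $\frac{r-1}{r^2}\big(1-\frac{r+1}{2n}\big)$, and the second
factor is nonnegative.
\end{proof}

\begin{lem}
\label{lem large}
Let $\kappa>n^{-3}$. Put
\[
\tau=\frac1{4n^7},\qquad\beta=\frac\tau{8n^2},\qquad\delta=\frac{\beta^2}{3n}.
\]
Then a point drawn with the weights $a_j=1/n$ and accuracy $\delta$ is nonzero and satisfies \eqref{lin} with probability at least
$2\beta$.
\end{lem}

\begin{proof}
Consider the functions $r_j=n\tilde f_j^2$ on $\tilde C$. They take values in $(0,n]$. By Corollary \ref{cor mom},
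\[
\EE_{\tilde\mu}\,r_j^{-1}=1,\qquad
\EE_{\tilde\mu}\,r_j=1+c^4\sum_{l\ne j}\la v_j,v_l\ra^2,
\]
where $c$ is defined in Section \ref{sec lift} and $c^4\geq1/2$. Lemma \ref{lem log} gives $\EE_{\tilde\mu}\log r_j\geq0$ for all
$j$ and $\EE_{\tilde\mu}\log r_1\geq\kappa^2/(4n)\geq\tau$. Thus the function $\Lambda=\sum_j\log r_j$ has mean value at least $\tau$.
Since $\Lambda\leq n\log n\leq n^2$, we obtain
\[
\tilde\mu\{\Lambda\geq\tau/2\}\ \geq\ \frac\tau{2n^2}=4\beta .
\]
By Markov's inequality, $\tilde\mu\{|\tilde f_j|<\beta/n\}\leq\beta^2/n$ for every $j$. Hence the set
\[
\Omega=\{\,\Lambda\geq\tau/2\ \text{ and }\ |\tilde f_j|\geq\beta/n\ \text{ for all }j\in J\,\}
\]
has measure at least $3\beta$.

By Lemma \ref{lem draw}, with probability at least $3\beta-\delta\geq2\beta$ there is $p\in\Omega$ satisfying \eqref{close}. Then
$|f_j(x)|\geq(1-\beta)|\tilde f_j(p)|>0$ and $|x|\leq1+\beta$. Therefore
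\[
\sum_{j\in J}\log\frac{n f_j(x)^2}{|x|^2}\ \geq\ \Lambda(p)-2n\log\frac{1+\beta}{1-\beta}
\ \geq\ \frac\tau2-6n\beta=\tau\Big(\frac12-\frac3{4n}\Big)>0 .
\qedhere
\]
\end{proof}

The square of inequality \eqref{lin} is checked in rational arithmetic. For $\kappa>n^{-3}$ we draw points until a nonzero one passes
the check. The expected number of draws is at most $1/(2\beta)$, and both $1/\beta$ and $1/\delta$ are polynomial in $n$. This
completes the proof of Theorem \ref{thm lin}.

\section{A classical algorithm}
\label{sec cl}

\subsection{Random search}

In this section we count operations with real numbers, and the unit vectors $v_j\in\R^d$ need not be rational. For $x\ne0$, put
\[
W(x)=\sum_{j\in J}\log\frac{|f_j(x)|}{|x|}\ \leq\ 0 .
\]
Start at a uniformly distributed unit vector $x$ and repeat the following step.
\begin{enumerate}
\item[(i)] Let $\rho_1\leq\dots\leq\rho_n$ be the numbers $|f_j(x)|$ in increasing order. If $\rho_m>\sqrt m/(12n)$ for all $m$, stop.
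\item[(ii)] Otherwise take $m$ with $\rho_m\leq\sqrt m/(12n)$ and a set $S$ of $m$ indices $j$ with $|f_j(x)|\leq\rho_m$. Choose independent
uniform signs $\sigma_j$ and an independent number $t$ with the Cauchy density $1/(\pi(1+t^2))$. Put
$u=\rho_m\sum_{j\in S}\sigma_jv_j$.
\item[(iii)] If $W(x+tu)>W(x)$, replace $x$ by $(x+tu)/|x+tu|$.
\end{enumerate}

\begin{thm}
\label{thm cl}
The expected number of steps is at most $6n(2+\log d)$. The final unit vector satisfies
\begin{equation}
\label{cl}
\sum_{j\in J}\frac1{f_j(x)^2}\ \leq\ 144\,n^2\,(1+\log n).
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm cl}}

The next lemma compares the values of the product on a real line with its value at a complex point. Comparisons of real
and complex points are a standard tool for this problem, see \cite{RS}.

\begin{lem}
\label{lem cauchy}
Let $x$ be a unit vector outside the hyperplanes, $u\in\R^d$, and let $t$ have the Cauchy density. Then
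\[
\EE\,W(x+tu)-W(x)\ \geq\ \frac12\sum_{j\in J}\log\Big(1+\frac{f_j(u)^2}{f_j(x)^2}\Big)-n|u| .
\]
\end{lem}

\begin{proof}
By the Poisson formula for the upper half-plane, $\EE\log|t-\zeta|=\log|\zeta+\sqrt{-1}\,|$ if $\operatorname{Im}\zeta\geq0$.
Hence
\[
\EE\log|f_j(x)+tf_j(u)|=\frac12\log\big(f_j(x)^2+f_j(u)^2\big).
\]
If $u\ne0$, then $|x+tu|=|u|\,|t-\zeta|$ for some $\zeta$ with $\operatorname{Im}\zeta\geq0$ and $|\zeta|=1/|u|$. So
$\EE\log|x+tu|\leq\log(1+|u|)\leq|u|$. This also holds for $u=0$.
\end{proof}

Consider a step which does not stop. For $j\in S$, changing $\sigma_j$ changes $f_j(u)$ by $2\rho_m$. Hence
$|f_j(u)|\geq\rho_m\geq|f_j(x)|$ with probability at least $1/2$. We also have $\EE|u|^2=m\rho_m^2$, so $n\,\EE|u|\leq m/12$. By Lemma
\ref{lem cauchy},
\[
\EE\,W(x+tu)-W(x)\ \geq\ \frac{m\log2}4-\frac m{12}\ \geq\ \frac1{12}.
\]
Rule (iii) only increases this expectation. Thus $W$ never decreases, it gains at least $1/12$ on average at every step, and it
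is at most $0$. So the expected number of steps is at most $-12\,\EE\,W(x_0)$, where $x_0$ is the starting point.

For a standard Gaussian vector $g\in\R^d$, we have $\EE\log|g|\leq\frac12\log d$ and $-\EE\log|g_1|\leq2/\sqrt{2\pi}<1$. Hence
$-\EE\,W(x_0)\leq n(1+\frac12\log d)$. This proves the first statement. At the final point,
\[
\sum_{j\in J}\frac1{f_j(x)^2}=\sum_{m=1}^n\frac1{\rho_m^2}\ \leq\ 144\,n^2\sum_{m=1}^n\frac1m,
\]
and \eqref{cl} follows. \qed

\end{document}
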